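# A short proof of the last case of the two-table directed Oberwolfach problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horsley and Lacaze-Masmonteil proved that the directed Oberwolfach problem with tables of sizes $t$ and $m$ has a solution when $t\in\{4,6\}$, $m$ is even and $t+m\ge 14$. We give a short, self-contained proof that can be checked by hand. Rotating a zigzag leads to a decomposition in which only one factor has the wrong cycle lengths. We repair that factor by exchanging at most six of its arcs with arcs of one other factor.

## 1. Introduction

Let $K_n^*$ be the digraph on $n$ vertices with an arc $x\to y$ for every ordered pair of distinct vertices. The directed Oberwolfach problem was introduced by Burgess and Šajna [4]. Its two-table case $\mathrm{OP}^*(t,m)$ asks for a decomposition of $K^*_{t+m}$ into spanning subdigraphs, each the vertex-disjoint union of a directed $t$-cycle and a directed $m$-cycle. We give a new proof of the following theorem.

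**Theorem** (Horsley and Lacaze-Masmonteil [6]). *If $t\in\{4,6\}$, $m$ is even and $t+m\ge14$, then $\mathrm{OP}^*(t,m)$ has a solution.*

Kadri and Šajna [7] had shown that for every other pair $2\le t\le m$, a solution exists if and only if $(t,m)\ne(3,3)$. Together, the two results show that $(3,3)$ is the only two-table case without a solution.

**Previous proofs.** The proof in [6] uses results of Häggkvist [5], Bryant and Danziger [2], and Bermond, Favaron and Mahéo [1] to reduce the problem to digraphs of out-degree 7 or 9. It then treats eight infinite families by a gluing argument. In the arXiv version, this takes 64 base tuples, each consisting of a cycle and four paths and found with computer assistance. Four remaining cases take 32 further listed factors.

Burgess, Danziger and Lacaze-Masmonteil [3] have since used the same reduction to settle the problem for any number of even tables when $n\equiv2\pmod 4$. Their result contains the cases $t+m\equiv 2\pmod 4$ of the Theorem.

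**What is new.** The contribution of this paper is a simpler proof. It uses one starter factor for each value of $t$, valid for all even orders $n\ge16$, and two more starters for $n=14$. It needs no earlier theorem, no computer, and no division into congruence classes.

We use the framework of Kadri and Šajna [7, Section 5], in which $t$ vertices are fixed and the other $m$ are rotated. Their construction requires a decomposition of $K_t^*$ into directed Hamilton cycles, and none exists for $t=4$ or $6$. The new idea is to use a decomposition of $K_t^*$ in which all factors but one are Hamilton cycles, and to repair the single defect afterwards in $K_n^*$. The zigzag below is Walecki's classical one, and the exchange of arcs is the usual switch between two rows of a Latin square.

## 2. A decomposition with one bad factor

Let $t$ and $m$ be as in the Theorem, so that $m\ge8$, and put $n=t+m$. The vertex set is $V=U\cup\mathbb Z_m$, where $U$ is a set of $t$ letters. The following table defines $U$, a permutation $\pi$ of $U$, and a set $D\subset \mathbb Z_m$.

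| $t$ | $U$ | $\pi$ | $D$ |
|---|---|---|---|
| $4$ | $\{a,b,c,d\}$ | $(a,b)(c,d)$ | $\{3,-1\}$ |
| $6$ | $\{a,b,c,d,e,f\}$ | $(a,b)(c,d,e,f)$ | $\{3,-1,-3,1\}$ |

A *factor* is a permutation $F$ of $V$ without fixed points, identified with its set of arcs $x\to F(x)$. It is *good* if it has exactly two cycles, of lengths $t$ and $m$. An arc $x\to y$ inside $\mathbb Z_m$ has *difference* $y-x$.

A *starter* is a good factor such that

- it has no arc inside $U$, and
- the differences of its arcs inside $\mathbb Z_m$ are the elements of $\mathbb Z_m\setminus(D\cup\{0,-2\})$, each occurring once.

The bad factor $G$ is defined by
$$G(u)=\pi(u)\quad(u\in U),\qquad G(x)=x-2\quad(x\in\mathbb Z_m).$$
It has four cycles: the two cycles of $\pi$, one on the even residues, and one on the odd residues.

**Lemma.** *If $F$ is a starter, then $K_n^*$ decomposes into $F$, $G$ and $n-3$ further good factors.*

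*Proof.* Let $\mathbb Z_m$ act on itself by translation and fix $U$ pointwise. The $m$ translates of $F$ are good factors. Each $u\in U$ has one in-neighbour and one out-neighbour in $F$, both in $\mathbb Z_m$. Hence the translates cover every arc between $U$ and $\mathbb Z_m$, in either direction, exactly once. They also cover every arc with difference outside $D\cup\{0,-2\}$ exactly once.

The factor $G$ covers the arcs of $\pi$ and the arcs of difference $-2$. The remaining arcs inside $U$ split into the following $t-2$ cycles of length $t$:
$$
\begin{aligned}
t=4:\quad &(a,c,b,d),\quad (a,d,b,c);\\
t=6:\quad &(a,c,b,d,f,e),\quad (a,d,b,e,c,f),\quad (a,e,b,f,d,c),\quad (a,f,b,c,e,d).
\end{aligned}
$$

The arcs with difference in $D$ split into $t-2$ cycles of length $m$, as follows. Consider the map that adds $3$ to even residues and $-1$ to odd residues, and the map that adds $-1$ to even residues and $3$ to odd residues. Each changes parity and has square $x\mapsto x+2$, so each is an $m$-cycle. Together they cover the arcs of differences $3$ and $-1$. When $t=6$ we also take their inverses, which cover the differences $-3$ and $1$.

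Pairing the $t$-cycles with the $m$-cycles gives $t-2$ good factors that cover all remaining arcs exactly once. ∎

**Switching.** Suppose that $S\subseteq V$ satisfies $F(S)=G(S)$. To *switch at $S$* is to replace $F$ and $G$ by
$$
F'(x)=\begin{cases}G(x),&x\in S,\\ F(x),&x\notin S,\end{cases}
\qquad
G'(x)=\begin{cases}F(x),&x\in S,\\ G(x),&x\notin S.\end{cases}
$$
These are again factors, and together they have the same arcs as $F$ and $G$. By the Lemma, the Theorem follows once we find a starter $F$ and a switch for which $F'$ and $G'$ are both good.

## 3. Proof of the Theorem for $n\ge16$

Write $m=2h$. Then $h\ge6$ if $t=4$, and $h\ge5$ if $t=6$.

### The starter

Let $Z$ be the zigzag path
$$Z=2,\,-2,\,3,\,-3,\,\dots,\,h-2,\,-(h-2)$$
in $\mathbb Z_m$. It ends at $h+2$ and visits every residue except $0,\pm1,h,h\pm1$.

Its arcs $i\to-i$, for $2\le i\le h-2$, have differences $m-4,m-6,\dots,4$. Its arcs $-i\to i+1$, for $2\le i\le h-3$, have differences $5,7,\dots,m-5$. So its differences are $4,5,\dots,m-4$, once each.

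Define
$$
\begin{aligned}
t=4:\quad F&=(c,\,1,\,a,\,h+1)\ (b,\,-1,\,d,\,0,\,Z,\,h-1,\,h),\\
t=6:\quad F&=(e,\,-1,\,d,\,h,\,b,\,h-1)\ (a,\,h+1,\,c,\,1,\,f,\,0,\,Z).
\end{aligned}
$$
In each case every vertex appears once, the first cycle has length $t$, and no arc lies inside $U$.

For $t=6$, the only arc inside $\mathbb Z_m$ besides those of $Z$ is $0\to2$, of difference $2$. For $t=4$ there are also $h+2\to h-1$ and $h-1\to h$, of differences $-3$ and $1$. In both cases the missing differences are exactly $D\cup\{0,-2\}$, so $F$ is a starter.

### The switch

Since $h\ge5$, the residues $3,h,h+3,-1$ are distinct, and $Z$ contains the arcs $3\to-3$ and $h+3\to h-2$. Thus, for both values of $t$, we have:

| $x$ | $c$ | $3$ | $-1$ | $a$ | $h+3$ | $h$ |
|---|---|---|---|---|---|---|
| $F(x)$ | $1$ | $-3$ | $d$ | $h+1$ | $h-2$ | $b$ |
| $G(x)$ | $d$ | $1$ | $-3$ | $b$ | $h+1$ | $h-2$ |

The sets $S_1=\{c,3,-1\}$ and $S_2=\{a,h+3,h\}$ therefore satisfy $F(S_i)=G(S_i)$. We switch at $S_1\cup S_2$.

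### The factor $G'$ is good

Switching at $S_1$ removes the segment $1,-1$ from the cycle of $G$ on the odd residues and inserts it between $c$ and $d$. The cycle through $c$ grows from length $t-2$ to length $t$.

The other three cycles are $(a,b)$, the cycle on the even residues, and the cycle on the odd residues other than $\pm1$. Each contains exactly one vertex of $S_2$, because $h$ and $h+3$ have opposite parity and neither is $\pm1$.

Switching at $S_2$ joins these three cycles into one. The new cycle goes from $a$ to $h+1$, around that old cycle to $h+3$, then to $h-2$, around that old cycle to $h$, and then through $b$ back to $a$. It contains all $m$ vertices outside the $t$-cycle, so $G'$ is good.

### The factor $F'$ is good

If $h\ge6$, write
$$Z=2,\,-2,\,3,\,Y,\,h-2,\,h+2,$$
where $Y$ is the subpath from $-3$ to $h+3$ (a single vertex if $h=6$). Following the arcs gives
$$
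\begin{aligned}
t=4:\quad F'&=(h-2,\,h+2,\,h-1,\,h)\ (a,\,b,\,-1,\,Y,\,h+1,\,c,\,d,\,0,\,2,\,-2,\,3,\,1),\\
t=6:\quad F'&=(f,\,0,\,2,\,-2,\,3,\,1)\ (a,\,b,\,h-1,\,e,\,-1,\,Y,\,h+1,\,c,\,d,\,h,\,h-2,\,h+2).
\end{aligned}
$$
If $h=5$, then $t=6$ and $Z=2,8,3,7$, and the same switch gives
$$F'=(a,b,4,e,9,7)\ (c,d,5,3,1,f,0,2,8,6).$$
In every case $F'$ is good. This proves the Theorem for $n\ge16$.

## 4. Proof of the Theorem for $n=14$

**The case $(t,m)=(4,10)$.** Take
$$F=(c,1,a,7)\ (b,9,d,5,6,3,8,2,4,0).$$
Its differences are $1,7,5,4,2,6$, so it is a starter. Both $F$ and $G$ map $S=\{a,c,0,3,9\}$ onto $\{b,d,1,7,8\}$. Switching at $S$ gives the good factors
$$
\begin{aligned}
F'&=(0,8,2,4)\ (a,b,9,7,c,d,5,6,3,1),\\
G'&=(c,1,9,d)\ (a,7,5,3,8,6,4,2,0,b).
\end{aligned}
$$

**The case $(t,m)=(6,8)$.** Take
$$F=(d,4,b,0,f,5)\ (a,2,6,e,7,1,c,3).$$
Its differences are $4$ and $2$, so it is a starter. Both $F$ and $G$ map $S=\{a,c,4,5\}$ onto $\{b,d,2,3\}$. Switching at $S$ gives the good factors
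$$
\begin{aligned}
F'&=(a,b,0,f,5,3)\ (c,d,4,2,6,e,7,1),\\
G'&=(a,2,0,6,4,b)\ (c,3,1,7,5,d,e,f).
\end{aligned}
$$

This completes the proof of the Theorem. ∎
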